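\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}

\begin{document}

\title[An elementary proof of Chifan's theorem]{An elementary proof of Chifan's theorem on the normalizing algebra of a MASA}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a maximal abelian subalgebra (MASA) of a II$_1$ factor $M$. Chifan proved that the triple $A\subseteq\cN_M(A)''\subseteq M$ has the relative weak asymptotic homomorphism property. We give a short, self-contained proof, valid in every tracial von Neumann algebra. Normalizing elements are obtained as weak limits of finite sums $\sum pxq$, with $p$ and $q$ projections in $A$. The proof uses no basic construction, intertwining theorem, unbounded operators or direct integrals.
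\end{abstract}

\maketitle

\section{Introduction}

In what follows, $M$ is a von Neumann algebra with a faithful normal tracial state $\tau$, for instance a II$_1$ factor, and $A\subseteq M$ is a MASA. Separability is not assumed. We write $\|x\|_2=\tau(x^*x)^{1/2}$, and $E_B$ is the $\tau$-preserving conditional expectation onto a von Neumann subalgebra $B$. The \emph{normalizer} of $A$ is the group $\cN_M(A)=\{u\in\cU(M):uAu^*=A\}$. It generates the \emph{normalizing algebra} $N$, so that
$$A\subseteq N:=\cN_M(A)''\subseteq M.$$
Following Dixmier \cite{Di}, one calls $A$ \emph{regular} if $N=M$, \emph{semi-regular} if $N$ is a factor, and \emph{singular} if $N=A$.

The aim of this note is to give a simple proof of Chifan's theorem \cite{Ch} that this triple has the following property (Theorem \ref{main}).

\begin{definition}
A triple $B\subseteq Q\subseteq M$ has the \emph{relative weak asymptotic homomorphism property} (relative WAHP) if, given $x_1,\dots,x_n\in M$ and $\varepsilon>0$, one can find $u\in\cU(B)$ with
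$$\|E_B(x_iux_j)-E_B(E_Q(x_i)uE_Q(x_j))\|_2<\varepsilon\qquad(1\le i,j\le n).$$
\end{definition}

The case $Q=B$ arose in \cite{SS,RSS} as a test for singularity, and Sinclair, Smith, White and Wiggins \cite{SSWW} showed that every singular MASA passes the test. Chifan's theorem extends their result to all MASAs. He deduced from it a relative form of the Sinclair--Smith inequality, and the formula
$$\cN_{\overline{\bigotimes}_iM_i}\big(\overline{\textstyle\bigotimes}_iA_i\big)''=\overline{\textstyle\bigotimes}_i\,\cN_{M_i}(A_i)''$$
for MASAs $A_i\subseteq M_i$.

The earlier proofs that we know follow two routes. The first rests on Popa's intertwining technique \cite{Po1,Po2}. In \cite{Ch}, a convexity argument produces a projection of finite trace in $A'\cap\langle M,e_A\rangle$. Type I structure theory and Kadison's diagonalization theorem cut it down to an abelian projection. This is pulled down to an unbounded operator affiliated with $M$, from which a normalizer is extracted. The short derivation in \cite[Corollary 1.4.1]{Po3} also belongs to this route, since it quotes both the intertwining criterion of \cite{Po2} and the description of intertwiners of a MASA from \cite{Po1}. Fang, Gao and Smith \cite{FGS} use the basic construction to characterize the relative WAHP of any triple by one-sided quasi-normalizers. For a MASA, they appeal to Chifan's theorem to see that these generate $N$.

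The second route is due to Mukherjee \cite{Mu}; see also \cite{PS} and \cite[Theorem 3.2]{CFM}. For separable $M$, one disintegrates the measure that describes the $A$-bimodule $L^2(M)$. A measurable selection theorem is then used to match the atoms of the fibre measures with normalizers.

Our proof keeps the idea that atoms give normalizers, but it takes place entirely inside $M$. We detect atoms by the number
$$\lambda(x)=\inf_P\tau\Big(\max_{p\in P}E_A(x^*px)\Big),$$
where $P$ runs over the finite partitions of $1$ in $A$. This quantity is borrowed from Banach lattice theory: it comes from the Enflo--Starbird function \cite{ES} of the positive map $a\mapsto E_A(x^*ax)$. When it vanishes, a choice of signs $u=\sum_{p\in P}\pm p$ gives the required unitary. That principle is familiar from the theory of narrow operators \cite{MMP}.

What we add is the treatment of the case $\lambda(x)>0$. We cut $x$ into blocks and keep only those that carry more than half of a suitable bound for the mass of their column. Two such blocks cannot share a column. This one fact shows both that the truncations are bounded and that a weak limit yields a one-sided normalizer (Lemma \ref{one}). Applying the same lemma to the adjoint gives a two-sided normalizer (Lemma \ref{two}). These two lemmas replace the machinery of either route. Besides the basic properties of conditional expectations, we use only bounded functional calculus, the Cauchy--Schwarz inequality and weak compactness of the unit ball.

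Section 2 contains the whole proof. In Section 3 we recover the two consequences mentioned above.

\section{The relative WAHP for the normalizing algebra}

A \emph{partition} is a finite set of mutually orthogonal projections in $A$ with sum $1$. Partitions are directed by refinement. We regard elements of $A$ as functions, so maxima of self-adjoint elements are taken pointwise. For $x\in M$ and a partition $P$, put
$$m_P(x)=\max_{p\in P}E_A(x^*px),\qquad \lambda(x)=\inf_P\tau(m_P(x)).$$
Note that $m_P(x)$ decreases when $P$ is refined. The word ``weak'' refers to the $\sigma$-weak topology, and $[x]$ denotes the weakly closed linear span of $AxA$.

\begin{proposition}\label{CS}
For all $x,y\in M$ and every partition $P$,
\begin{equation}\label{cs}
\sum_{p\in P}\|E_A(x^*py)\|_2^2\le\|y\|^2\,\tau(m_P(x)).
\end{equation}
\end{proposition}

\begin{proof}
The Cauchy--Schwarz inequality for the states $\omega\circ E_A$, with $\omega$ a character of $A$, gives
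$$|E_A(x^*py)|^2\le E_A(x^*px)E_A(y^*py)\le m_P(x)E_A(y^*py).$$
Sum over $p$, use $E_A(y^*y)\le\|y\|^2$, and apply $\tau$.
\end{proof}

\begin{theorem}[Chifan]\label{main}
For every MASA $A\subseteq M$, the triple $A\subseteq\cN_M(A)''\subseteq M$ has the relative WAHP.
\end{theorem}

The next three lemmas show that $\lambda(x)>0$ forces $E_N(x)\ne0$.

\begin{lemma}\label{one}
If $\lambda(x)>0$, there is a nonzero $y\in[x]$ with $yAy^*\subseteq A$.
\end{lemma}

\begin{proof}
Choose a partition $P_0$ such that $b:=m_{P_0}(x)$ satisfies $\tau(b)<2\lambda(x)$. For each projection $p\in A$, define the projection
$$q(p)=1_{\{E_A(x^*px)>b/2\}}\in A.$$
Then $q(p)$ increases with $p$. Moreover,
\begin{equation}\label{maj}
q(p)q(p')=0\quad\text{if $pp'=0$ and $p,p'\le e$ for some $e\in P_0$,}
\end{equation}
because in that case $E_A(x^*px)+E_A(x^*p'x)\le E_A(x^*ex)\le b$.

For each partition $P$ refining $P_0$, set
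$$x_P=\sum_{p\in P}p\,x\,q(p)\in[x].$$
Let $e\in P_0$. The terms of $ex_P=\sum_{p\in P,\,p\le e}pxq(p)$ have orthogonal left supports, and by \eqref{maj} they have orthogonal right supports. Hence $\|ex_P\|\le\|x\|$. Since $P_0$ is finite, the net $(x_P)$ is bounded, so it has a weak cluster point $y_0\in[x]$.

Each $E_A(x^*px)q(p)$ is positive and dominates $E_A(x^*px)-b/2$. Their sum over $p\in P$ therefore dominates $m_P(x)-b/2$, and
$$\tau(x^*x_P)=\tau\Big(\sum_{p\in P}E_A(x^*px)q(p)\Big)\ge\lambda(x)-\tfrac12\tau(b)>0.$$
This bound does not depend on $P$, so $y_0\ne0$. Fix $e\in P_0$ with $y:=ey_0\ne0$.

Let $r\in A$ be a projection, and let $P$ refine both $P_0$ and $\{r,1-r\}$. Consider $p\in P$ with $p\le e$. If $p\le r$, then $q(p)q(re)=q(p)$ by monotonicity. If $p\le1-r$, then $q(p)q(re)=0$ by \eqref{maj}. Thus $r\,ex_P=ex_P\,q(re)$, and in the limit $ry=y\,q(re)$. For $a\in A$, this relation and its adjoint give
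$$r\,yay^*=y\,q(re)\,ay^*=ya\,q(re)\,y^*=yay^*\,r.$$
As $r$ was arbitrary, $yay^*\in A'\cap M=A$.
\end{proof}

\begin{lemma}\label{two}
If $\lambda(x)>0$, there is a nonzero $z\in[x]$ with $zAz^*\subseteq A$ and $z^*Az\subseteq A$.
\end{lemma}

\begin{proof}
Take $y$ from Lemma \ref{one}, and apply \eqref{cs} to the pair $y^*,y^*$. Since $ypy^*\in A$ and $\tau$ is a trace, every partition $P$ satisfies
$$\|y\|^2\,\tau(m_P(y^*))\ge\sum_{p\in P}\|ypy^*\|_2^2=\Big\|\sum_{p\in P}py^*yp\Big\|_2^2\ge\tau(y^*y)^2.$$
Hence $\lambda(y^*)>0$. Because $[y^*]=[y]^*$, Lemma \ref{one} applied to $y^*$ gives a nonzero $z\in[y]\subseteq[x]$ with $z^*Az\subseteq A$.

The inclusion $y_1Ay_2^*\subseteq A$ holds for $y_1,y_2$ in the span of $AyA$. Taking weak limits in one variable at a time extends it to $y_1,y_2\in[y]$. In particular $zAz^*\subseteq A$.
\end{proof}

The last lemma is a weak form of Dye's description of partial normalizers \cite{Dy}. We include the standard argument.

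\begin{lemma}\label{dye}
If $0\ne z\in M$ satisfies $zAz^*\subseteq A$ and $z^*Az\subseteq A$, then $E_N(z)\ne0$.
\end{lemma}

\begin{proof}
This is clear if $z\in A$. Otherwise $z$ does not commute with $A$, so $w:=(1-p)zp\ne0$ for some projection $p\in A$. Since $wAw=0$, the self-adjoint element $h=w+w^*$ satisfies $hAh\subseteq A$. In particular $|h|$ and its support $s$ lie in $A$. The strong limit $v=\lim_k h(|h|+1/k)^{-1}$ is self-adjoint, with $v^2=s$ and $vAv\subseteq A$.

Thus $u=v+1-s$ is a self-adjoint unitary, and $uau=vav+a(1-s)\in A$ for all $a\in A$. So $u\in\cN_M(A)$. It follows that $h=u|h|\in N$ and $w=hp\in N$. Therefore $(1-p)E_N(z)p=E_N(w)=w\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $E_N(x)=0$, then $E_N$ vanishes on $[x]$, being a normal $A$-bimodule map. Lemmas \ref{two} and \ref{dye} therefore show that
\begin{equation}\label{van}
E_N(x)=0\quad\Longrightarrow\quad\lambda(x)=0.
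\end{equation}

Let $x_1,\dots,x_n\in M$ and $\varepsilon>0$, and put $y_i=x_i-E_N(x_i)$. For $u\in A$ we have
$$E_A(x_iux_j)-E_A(E_N(x_i)uE_N(x_j))=E_A(y_iuy_j),$$
because $E_A=E_AE_N$ kills the cross terms. By \eqref{van}, $\lambda(y_i^*)=0$ for each $i$. Passing to a common refinement, we find a partition $P$ with
$$\sum_{i,j}\|y_j\|^2\,\tau(m_P(y_i^*))<\varepsilon^2.$$
Now average over the unitaries $u_\sigma=\sum_{p\in P}\sigma_pp$, where $\sigma\in\{-1,1\}^P$. The average of $\sigma_p\sigma_{p'}$ is $0$ for $p\ne p'$, so \eqref{cs} gives
$$2^{-|P|}\sum_\sigma\sum_{i,j}\|E_A(y_iu_\sigma y_j)\|_2^2=\sum_{i,j}\sum_{p\in P}\|E_A(y_ipy_j)\|_2^2<\varepsilon^2.$$
Hence some $u_\sigma$ satisfies $\|E_A(y_iu_\sigma y_j)\|_2<\varepsilon$ for all $i,j$.
\end{proof}

\section{Applications}

For II$_1$ factors, and countable tensor products of them, the two corollaries below are due to Chifan \cite{Ch}. The first follows, as in his paper, by the argument of \cite[Lemma 2.1]{RSS}. For a linear map $\Phi$ on $M$, write $\|\Phi\|_{\infty,2}=\sup_{\|x\|\le1}\|\Phi(x)\|_2$.

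\begin{corollary}
Every $w\in\cU(M)$ satisfies
$$\|E_{wAw^*}-E_A\|_{\infty,2}\ge\|w-E_N(w)\|_2.$$
\end{corollary}

\begin{proof}
Given $\varepsilon>0$, Theorem \ref{main} applied to $w^*,w$ yields $u\in\cU(A)$ with $\|E_A(w^*uw)\|_2\le\|E_N(w)\|_2+\varepsilon$. Since $E_A(u)=u$,
$$\|E_{wAw^*}(u)-E_A(u)\|_2^2=1-\|E_A(w^*uw)\|_2^2\ge1-(\|E_N(w)\|_2+\varepsilon)^2.$$
As $\varepsilon\to0$, the right side tends to $\|w-E_N(w)\|_2^2$.
\end{proof}

For tensor products it is quickest to use the converse of \eqref{van}. This gives a counterpart, in terms of partitions, of the criteria in \cite[Theorem 3.2]{CFM} and \cite[Corollary 1.4.1]{Po3}.

\begin{proposition}\label{char}
For $x\in M$, we have $E_N(x)=0$ if and only if $\lambda(x)=0$. The ``if'' part holds for every abelian von Neumann subalgebra $A$, maximal or not.
\end{proposition}

\begin{proof}
One direction is \eqref{van}. For the other, let $v\in\cN_M(A)$ and let $P$ be a partition. The projections $v^*pv$, $p\in P$, form a partition, and $E_A(x^*pv)=E_A(x^*v)v^*pv$. So the left side of \eqref{cs} with $y=v$ equals $\|E_A(x^*v)\|_2^2$, whence $|\tau(x^*v)|^2\le\lambda(x)$. The span of $\cN_M(A)$ is weakly dense in $N$, so $\lambda(x)=0$ implies $E_N(x)=0$. Maximality of $A$ was used neither here nor in Proposition \ref{CS}.
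\end{proof}

\begin{corollary}
Let $(M_i,\tau_i)_{i\in I}$ be any family of tracial von Neumann algebras, and let $A_i\subseteq M_i$ be MASAs. Then
$$\cN_{\overline{\bigotimes}_iM_i}\big(\overline{\textstyle\bigotimes}_iA_i\big)''=\overline{\textstyle\bigotimes}_i\,\cN_{M_i}(A_i)''.$$
\end{corollary}

\begin{proof}
Put $M=\overline{\bigotimes}_iM_i$, $A=\overline{\bigotimes}_iA_i$ and $N_i=\cN_{M_i}(A_i)''$. The left side is $N$, and it clearly contains $Q=\overline{\bigotimes}_iN_i$.

The space $L^2(M)\ominus L^2(Q)$ is the closed span of the tensors $x=x_k\otimes x'$, where $k\in I$, $x_k\in M_k$, $E_{N_k}(x_k)=0$ and $x'\in\overline{\bigotimes}_{i\ne k}M_i$. For a partition $P$ in $A_k$ we have
$$\tau(m_{P\otimes1}(x))=\tau_k(m_P(x_k))\,\|x'\|_2^2.$$
Thus $\lambda(x)\le\lambda(x_k)\|x'\|_2^2=0$ by \eqref{van}. By Proposition \ref{char}, $x$ is orthogonal to $N$. Hence $N\subseteq L^2(Q)\cap M=Q$.
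\end{proof}

\begin{remark}
The argument also applies to two MASAs $A,B\subseteq M$. Keep the partitions in $A$, replace $E_A$ by $E_B$, and let $[x]$ be the weakly closed span of $AxB$. If $\lambda(x)>0$, the proof of Lemma \ref{one} gives a nonzero $y\in[x]$ with $yBy^*\subseteq A$. The proof of Lemma \ref{two}, with $A$ and $B$ interchanged in the second application of Lemma \ref{one}, gives a nonzero $z\in[x]$ with $zBz^*\subseteq A$ and $z^*Az\subseteq B$. If $M$ contains no such $z$, then $\lambda$ vanishes identically, and averaging over signs gives unitaries $u\in A$ that make all the $\|E_B(x_iux_j)\|_2$ arbitrarily small. This is Popa's intertwining dichotomy for MASAs (\cite[Theorem A.1]{Po1} together with \cite[Corollary 2.3]{Po2}).
\end{remark}

\end{document}
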